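\documentclass[reqno]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{{\mathbf k}}
\newcommand{\OK}{{\mathbf K}}
\newcommand{\am}{{\mathbf a}^{-}}
\newcommand{\ap}{{\mathbf a}^{+}}
\newcommand{\Am}{{\mathbf A}^{-}}
\newcommand{\Ap}{{\mathbf A}^{+}}
\newcommand{\Km}{\mathscr{K}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[Boundary vectors and the 3D $K$ matrix]
{Invariance of boundary vectors under the 3D $K$ matrix\\ from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{center}{\bf Abstract}
\end{center}

We give a short proof of the theorem of Kuniba and Pasquier that three
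products of boundary vectors in $q$-boson Fock spaces are fixed by the
3D $K$ matrix, the intertwiner of the quantized coordinate ring
$A_q(\mathrm{Sp}_4)$.
The three cases are treated at once.
We exhibit a numerical $4\times 4$ matrix whose commutator with each local
operator annihilates the corresponding boundary vector.
The theorem then follows from the Leibniz rule and a lowest degree argument.
The same proof yields two one-parameter families of invariant vectors.

\vspace{0.4cm}

\section{Introduction}

The 3D $K$ matrix $\Km$ is a linear operator on a tensor product
$F_{q^2}\otimes F_q\otimes F_{q^2}\otimes F_q$ of $q$-boson Fock spaces.
It is determined up to a scalar by the relation
\begin{equation}\label{intro}
(L_1L_2L_3L_4)\,\Km=\Km\,(L_4L_3L_2L_1),
\end{equation}
where $L_s$ is a $4\times4$ matrix of boson operators acting on the $s$th factor.
Kuniba and Okado \cite{KO} obtained $\Km$ from Soibelman's representation
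theory of quantized coordinate rings \cite{So}, and used it to solve
the three dimensional (3D) reflection equation of Isaev and Kulish \cite{IK}.
For general background we refer to \cite{Ku2}.

In \cite[eq.(78)]{KP1}, Kuniba and Pasquier conjectured that $\Km$ fixes three
vectors $|\Xi_{1,1}\rangle$, $|\Xi_{1,2}\rangle$, $|\Xi_{2,2}\rangle$,
each a product of four \emph{boundary vectors}.
Their matrix product solutions of the reflection equation for spin
representations rest on this property.
They proved it in \cite[Th.~B.1]{KP2}, and it is restated below as
Theorem \ref{th:main}.
Their method, like that of Kuniba and Sergeev for the 3D $R$ matrix
\cite[Sec.~4]{KS}, is to verify the defining equation of a boundary vector in
each tensor factor of $\Km|\Xi_{r,k}\rangle$ separately.
To isolate the factors, they express eleven boson monomials through the entries of
$L_1L_2L_3L_4$, mostly as quadratic polynomials.
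Twelve relations in the fourfold tensor product then remain to be checked by direct
expansion, and one of them needs an additional argument.

In this paper we show that the factors need not be isolated.
We write down a numerical matrix $C$ such that the entries of
$[C,L_s]$ annihilate the $s$th boundary vector.
This is a statement about one boson and $2\times2$ blocks.
By the Leibniz rule it passes to the product of the $L_s$ in any order,
so $|\Xi_{r,k}\rangle$ and $\Km|\Xi_{r,k}\rangle$ both solve
\begin{equation}\label{intro2}
[C,L_1L_2L_3L_4]\,v=0 .
\end{equation}
Since $C$ vanishes above the antidiagonal, a solution of (\ref{intro2}) is
determined by its vacuum coefficient, and the theorem follows.
The equations (\ref{intro2}) are linear in the entries of $L_1L_2L_3L_4$,
and only three of these entries have to be written out.
No formula for the elements of $\Km$ and no lemma from \cite{KP2} is used.

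The general ideas behind the argument have precedents.
The boundary vectors and their one-site relations are taken from \cite{KS,KP1}.
Describing a quantum analogue of a subgroup by a constant matrix is
familiar from quantum symmetric spaces \cite{NS}.
Determining an invariant series degree by degree from its constant term is how the
quasi $K$-matrix is constructed in \cite{BW,BK}.
A close relative of the case $|\Xi_{2,2}\rangle$ is the fact that the factorization
of the quasi $K$-matrix does not depend on the reduced word \cite{DK,WZ},
because $\Km$ is also a transition matrix of PBW bases \cite{KOY}.
We use none of this theory.
The contribution here is the matrix (\ref{C}), which covers the three cases
uniformly, and the resulting elementary proof.

Section \ref{sec:def} contains the definitions and the statement of the theorem.
Section \ref{sec:proof} contains the whole proof.
In Section \ref{sec:more} we deduce the bra-vector version and
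determine which deformations of the boundary vectors remain invariant.
Section \ref{sec:sum} gives a brief summary.
The parameter $q\in\C$ is generic, in particular nonzero and not a root of unity,
and $(z;q)_m=(1-z)(1-zq)\cdots(1-zq^{m-1})$.

\section{Definitions and the theorem}\label{sec:def}

\subsection{$q$-bosons and boundary vectors}

On $F_q=\bigoplus_{m\ge0}\C|m\rangle$ define
\[
\ap|m\rangle=|m+1\rangle,\qquad
\am|m\rangle=(1-q^{2m})|m-1\rangle,\qquad
\ok|m\rangle=q^m|m\rangle .
\]
Replacing $q$ by $q^2$ gives the space $F_{q^2}$ and the operators $\Ap,\Am,\OK$.
The boundary vectors are the formal series
\begin{equation}\label{bv}
|\eta_k\rangle=\sum_{m\ge0}\frac{|km\rangle}{(q^{k^2};q^{k^2})_m},
\qquad
|\chi_r\rangle=\sum_{m\ge0}\frac{|rm\rangle}{(q^{2r^2};q^{2r^2})_m}
\qquad(k,r=1,2)
\end{equation}
in the basis vectors of $F_q$ and $F_{q^2}$, respectively.
Comparison of coefficients gives
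\begin{align}
\ap|\eta_1\rangle&=(1-\ok)|\eta_1\rangle,&
\am|\eta_1\rangle&=(1+q\ok)|\eta_1\rangle,&
\am|\eta_2\rangle&=\ap|\eta_2\rangle,
\label{eta}\\
\Ap|\chi_1\rangle&=(1-\OK)|\chi_1\rangle,&
\Am|\chi_1\rangle&=(1+q^2\OK)|\chi_1\rangle,&
\Am|\chi_2\rangle&=\Ap|\chi_2\rangle.
\label{chi}
\end{align}
In all cases, therefore,
\begin{equation}\label{ab}
(\am-\ap)|\eta_k\rangle=\alpha\,\ok|\eta_k\rangle,\qquad
(\Am-\Ap)|\chi_r\rangle=\beta\,\OK|\chi_r\rangle,
\end{equation}
where $\alpha=(1+q)\delta_{k,1}$ and $\beta=(1+q^2)\delta_{r,1}$.

\subsection{3D $K$ matrix}

Let $\FF=F_{q^2}\otimes F_q\otimes F_{q^2}\otimes F_q$, with the basis
$|m_1,m_2,m_3,m_4\rangle$ and the vacuum $\Omega=|0,0,0,0\rangle$. Set
\[
\ell=\begin{pmatrix}\am&\ok\\-q\ok&\ap\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\Am&\OK\\-q^2\OK&\Ap\end{pmatrix},
\]
and introduce the block diagonal $4\times4$ matrices
\begin{equation}\label{L}
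L_s=\begin{pmatrix}1&&\\&\Lambda&\\&&1\end{pmatrix}\quad(s=1,3),
\qquad
L_s=\begin{pmatrix}\ell&\\&\ell\end{pmatrix}\quad(s=2,4).
\end{equation}
The entries of $L_s$ act on the $s$th factor of $\FF$,
so entries belonging to different $s$ commute. Put
\[
T=L_1L_2L_3L_4,\qquad T'=L_4L_3L_2L_1 .
\]
The 3D $K$ matrix is the unique $\Km\in\mathrm{End}\,\FF$ such that
\begin{equation}\label{K}
T_{ij}\,\Km=\Km\,T'_{ij}\quad(1\le i,j\le4),\qquad \Km\Omega=\Omega .
\end{equation}
It conserves the two quantities
\begin{equation}\label{cons}
m_1+m_2+m_3,\qquad m_2+2m_3+m_4 .
\end{equation}
These basic facts are from \cite[Sec.~3, Th.~3.4]{KO};
see also \cite[Sec.~3.2]{KP1}.\footnote{The matrices
$(\pi_2(t_{ij}))$ and $(\pi_1(t_{ij}))$ of \cite[App.~B]{KP2}, taken at
$\nu_1=\nu_2=1$, become (\ref{L}) after conjugation by
$\mathrm{diag}(1,1,1,-1)$.
Thus $T_{ij}$ and $T'_{ij}$ are the operators $\Delta(t_{ij})$ and
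$\Delta^{\mathrm{op}}(t_{ij})$ there up to a common sign,
and (\ref{K}) defines the same $\Km$.}
We grade $\FF$ by the sum of the quantities (\ref{cons}):
\begin{equation}\label{deg}
\deg|m_1,m_2,m_3,m_4\rangle=m_1+2m_2+3m_3+m_4 .
\end{equation}
The subspace $\FF_d$ of degree $d$ is finite dimensional and stable under $\Km$,
and $\FF_0=\C\Omega$.
Hence $\Km$, like the boson operators, acts on the space
$\widehat\FF=\prod_{d\ge0}\FF_d$ of formal series, and (\ref{K}) holds there.
This space contains the vectors
\[
|\Xi_{r,k}\rangle=
|\chi_r\rangle\otimes|\eta_k\rangle\otimes|\chi_r\rangle\otimes|\eta_k\rangle .
\]

\begin{theorem}[{\cite[Th.~B.1]{KP2}}]\label{th:main}
For $(r,k)=(1,1),(1,2),(2,2)$ one has
\[
\Km|\Xi_{r,k}\rangle=|\Xi_{r,k}\rangle .
\]
\end{theorem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The matrix $C$}

Fix one of the three pairs $(r,k)$ and take $\alpha,\beta$ as in (\ref{ab}).
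Note that $\alpha=0$ or $r=1$. Define
\[
\gamma=\begin{pmatrix}0&1\\-q&-\alpha\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0&1\\-q^2&-\beta\end{pmatrix},
\]
\begin{equation}\label{C}
C=\begin{pmatrix}0&\gamma\\q^3\gamma&q\beta I+q^2\alpha\gamma\end{pmatrix}
=\begin{pmatrix}
0&0&0&1\\
0&0&-q&-\alpha\\
0&q^3&q\beta&q^2\alpha\\
-q^4&-q^3\alpha&-q^3\alpha&q\beta-q^2\alpha^2
\end{pmatrix},
\end{equation}
where $I$ is the $2\times2$ identity matrix.
A matrix of operators is applied to a vector entry by entry.

\begin{lemma}\label{le:local}
$[C,L_s]\,|\eta_k\rangle=0$ for $s=2,4$, and
$[C,L_s]\,|\chi_r\rangle=0$ for $s=1,3$.
\end{lemma}

\begin{proof}
The relations (\ref{ab}) say that
\begin{equation}\label{span}
\ell\,|\eta_k\rangle=I\,\am|\eta_k\rangle+\gamma\,\ok|\eta_k\rangle,
\qquad
\Lambda\,|\chi_r\rangle=I\,\Am|\chi_r\rangle+\Gamma\,\OK|\chi_r\rangle .
\end{equation}
The four blocks of $C$ in (\ref{C}) commute with $\gamma$.
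This proves the claim for $s=2,4$.

For $s=1,3$, split $C$ into blocks of sizes $1,2,1$.
Its central block is $-q\Gamma$, so the central block of $[C,L_s]$
annihilates $|\chi_r\rangle$ by (\ref{span}).
The first row and the first column of $[C,L_s]$ vanish, and so does its $(4,4)$ entry.
The two remaining blocks are
\begin{align*}
(I-\Lambda)\begin{pmatrix}-\alpha\\q^2\alpha\end{pmatrix}
&=\alpha\begin{pmatrix}\Am-1-q^2\OK\\-q^2(\Ap-1+\OK)\end{pmatrix},\\
(-q^3\alpha,\,-q^3\alpha)(\Lambda-I)
&=-q^3\alpha\,\bigl(\Am-1-q^2\OK,\;\Ap-1+\OK\bigr).
\end{align*}
They are zero if $\alpha=0$, and they annihilate $|\chi_1\rangle$ by (\ref{chi}).
\end{proof}

\subsection{Degrees and the vacuum}

\begin{lemma}\label{le:deg}
The operator $T_{ij}$ changes the degree (\ref{deg}) by $i+j-5$.
\end{lemma}

\begin{proof}
Let $(w_1,w_2,w_3,w_4)=(1,2,3,1)$ be the weights in (\ref{deg}), and consider the lists
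\begin{gather*}
g_0=(3,2,1,0),\qquad g_1=(3,1,2,0),\qquad g_2=(1,3,0,2),\\
g_3=(1,0,3,2),\qquad g_4=(0,1,2,3).
\end{gather*}
From $g_{s-1}$ to $g_s$, the pair of entries in the position of each $2\times2$
block of $L_s$ changes from $(x+w_s,x)$ to $(x,x+w_s)$ for some $x$,
and the other entries stay fixed.
The entries of such a block have degrees
$\left(\begin{smallmatrix}-w_s&0\\0&w_s\end{smallmatrix}\right)$.
So every nonzero entry $(L_s)_{ij}$ has degree $g_s(j)-g_{s-1}(i)$.
Adding over $s$, we find that $T_{ij}$ has degree $g_4(j)-g_0(i)=(j-1)-(4-i)$.
\end{proof}

\begin{lemma}\label{le:vac}
If $u\in\FF$ satisfies $T_{13}u=T_{12}u=T_{22}u=0$, then $u\in\C\Omega$.
\end{lemma}

\begin{proof}
Multiplying the matrices (\ref{L}) gives
\begin{align*}
T_{13}&=1\otimes\ok\otimes\OK\otimes\am,\\
T_{12}&=1\otimes\am\otimes1\otimes\ok+1\otimes\ok\otimes\Am\otimes\ap,\\
T_{22}&=-q\,\Am\otimes\ok\otimes1\otimes\ok
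+\Am\otimes\ap\otimes\Am\otimes\ap
-q^2\,\OK\otimes\am\otimes\OK\otimes\ap .
\end{align*}
The operators $\ok,\OK$ are invertible, and $\am,\Am$ have kernel $\C|0\rangle$.
Thus $T_{13}u=0$ means that only basis vectors with $m_4=0$ occur in $u$.
The two terms of $T_{12}u$ then have $m_4=0$ and $m_4=1$, so they vanish separately.
This forces $m_2=m_3=0$.
On such a vector only the first term of $T_{22}$ survives, and it forces $m_1=0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $\Xi=|\Xi_{r,k}\rangle$. By the Leibniz rule,
\[
[C,T]=\sum_{s=1}^4L_1\cdots L_{s-1}\,[C,L_s]\,L_{s+1}\cdots L_4 .
\]
In the $s$th summand, only $[C,L_s]$ acts on the $s$th factor of $\Xi$.
Hence $[C,T]\,\Xi=0$ by Lemma \ref{le:local}.
The order of the $L_s$ plays no role here, so $[C,T']\,\Xi=0$ as well.
Since $C$ is numerical, (\ref{K}) gives $[C,T]\,\Km\Xi=\Km\,[C,T']\,\Xi=0$.
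Therefore $v=\Km\Xi-\Xi$ satisfies
\begin{equation}\label{v}
[C,T]\,v=0 .
\end{equation}

Suppose that $v\ne0$, and let $v_d\in\FF_d$ be its nonzero component of lowest degree.
We have $d>0$, because $\Km$ preserves the degree and fixes $\Omega$.
As $C_{ij}=0$ for $i+j<5$,
\[
[C,T]_{ij}=\sum_{l\ge5-i}C_{il}T_{lj}-\sum_{l\ge5-j}T_{il}C_{lj}.
\]
Let $i>j$. By Lemma \ref{le:deg}, the term $C_{i,5-i}T_{5-i,j}$ has degree $j-i$,
and all the other terms have larger degree.
The component of degree $d+j-i$ in the $(i,j)$ entry of (\ref{v}) thus reads
\[
C_{i,5-i}\,T_{5-i,j}\,v_d=0 .
\]
Taking $(i,j)=(4,3),(4,2),(3,2)$ and using $C_{41}C_{32}\ne0$, we obtain
$T_{13}v_d=T_{12}v_d=T_{22}v_d=0$.
By Lemma \ref{le:vac}, $v_d\in\C\Omega$, which contradicts $d>0$. Hence $v=0$.
\end{proof}

\begin{remark}
The proof uses (\ref{cons}) only through the fact that $\Km$ preserves the degree,
and this fact also follows from the uniqueness in (\ref{K}).
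Indeed, $(L_s)_{ij}$ and $(L_s)_{ji}$ have the same degree,
so $T'_{ij}$ has degree $i+j-5$ too.
If $Z$ acts on $\FF_d$ by $2^d$, then $Z\Km Z^{-1}$ again solves (\ref{K}),
and so it equals $\Km$.
\end{remark}

\section{Bra-vectors and deformed boundary vectors}\label{sec:more}

\subsection{Bra-vectors}

Equip $F_q$ with the bilinear form $\langle m|m'\rangle=(q^2;q^2)_m\delta_{m,m'}$,
and $F_{q^2}$ with its analogue for $q^2$.
The transposition $X\mapsto\overline X$ with respect to these forms exchanges
$\ap$ with $\am$ and $\Ap$ with $\Am$, and fixes $\ok$ and $\OK$.
From (\ref{L}) we read off $\overline{(L_s)_{ij}}=(L_s)_{5-j,5-i}$, whence
\[
\overline{T_{ij}}=T'_{5-j,5-i},\qquad \overline{T'_{ij}}=T_{5-j,5-i}.
\]
So $\overline{\Km}$, which is defined on each $\FF_d$, also solves (\ref{K}).
This recovers the symmetry $\overline{\Km}=\Km$ of \cite{KO}.
Transposing Theorem \ref{th:main} now gives
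$\langle\Xi_{r,k}|\Km=\langle\Xi_{r,k}|$ for the same three pairs $(r,k)$,
which is the other half of \cite[eq.(78)]{KP1}.

\subsection{Deformation}

For arbitrary $\alpha,\beta\in\C$, the equations (\ref{ab}) are recursions
for the coefficients. They have unique formal solutions of the form
\[
|\eta(\alpha)\rangle=|0\rangle+\frac{\alpha}{1-q^2}|1\rangle+\cdots,\qquad
|\chi(\beta)\rangle=|0\rangle+\frac{\beta}{1-q^4}|1\rangle+\cdots .
\]
Set $\Xi(\alpha,\beta)=|\chi(\beta)\rangle\otimes|\eta(\alpha)\rangle\otimes
|\chi(\beta)\rangle\otimes|\eta(\alpha)\rangle$.

\begin{proposition}\label{pr:def}
The vector $\Xi(\alpha,\beta)$ is fixed by $\Km$ if and only if
\begin{equation}\label{cond}
\alpha\,(\beta-1-q^2)=0 .
\end{equation}
In particular, $|\Xi_{2,1}\rangle=\Xi(1+q,0)$ is not fixed by $\Km$.
\end{proposition}

\begin{proof}
Condition (\ref{cond}) says that $\alpha=0$ or $|\chi(\beta)\rangle=|\chi_1\rangle$.
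Together with (\ref{ab}) and (\ref{chi}), this is all that Section \ref{sec:proof}
used about the boundary vectors. So (\ref{cond}) is sufficient.

Conversely, suppose that $\Xi=\Xi(\alpha,\beta)$ is fixed.
Then $T_{13}\Xi=\Km T'_{13}\Xi$, where
\[
T'_{13}=\OK\otimes\ok\otimes1\otimes\am
+\OK\otimes\ap\otimes\Am\otimes\ok
+\Ap\otimes\am\otimes\OK\otimes\ok .
\]
The vector $|1,0,0,0\rangle$ is the only basis vector on which (\ref{cons})
takes the values $1,0$.
It occurs in $|\Xi_{1,1}\rangle$, so $\Km$ fixes it by Theorem \ref{th:main}.
Its coefficients in $T_{13}\Xi$ and $T'_{13}\Xi$ must therefore agree:
\[
\frac{\alpha\beta}{1-q^4}=\frac{q^2\alpha\beta}{1-q^4}+\alpha .
\]
This is (\ref{cond}).
\end{proof}

\section{Summary}\label{sec:sum}

We have derived the invariance of the three vectors $|\Xi_{r,k}\rangle$
from the one-site identity in Lemma \ref{le:local} and a lowest degree argument.
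The proof also accounts for the restriction $r\le k$ in \cite{KP1,KP2}.
By Proposition \ref{pr:def}, the three admissible pairs lie on the two lines
(\ref{cond}), with $(r,k)=(1,1)$ on $\beta=1+q^2$, $(2,2)$ on $\alpha=0$,
and $(1,2)$ at their intersection, while $(2,1)$ lies on neither.
An analogous invariance for type $G_2$ was conjectured in \cite[eq.(77)]{Ku1}.
We have not treated it here, but it would be natural to look for a
counterpart of (\ref{C}) in that case.

\begin{thebibliography}{99}

\bibitem{BK}
M.~Balagovi\'c and S.~Kolb,
Universal $K$-matrix for quantum symmetric pairs,
J. Reine Angew. Math. {\bf 747} (2019) 299--353.

\bibitem{BW}
H.~Bao and W.~Wang,
A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs,
Ast\'erisque {\bf 402} (2018).

\bibitem{DK}
L.~Dobson and S.~Kolb,
Factorisation of quasi $K$-matrices for quantum symmetric pairs,
Selecta Math. {\bf 25} (2019), arXiv:1804.02912.

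\bibitem{IK}
A.~P.~Isaev and P.~P.~Kulish,
Tetrahedron reflection equations,
Mod. Phys. Lett. A {\bf 12} (1997) 427--437.

\bibitem{Ku1}
A.~Kuniba,
Matrix product solutions to the $G_2$ reflection equation,
arXiv:1804.04305.

\bibitem{Ku2}
A.~Kuniba,
\emph{Quantum Groups in Three-Dimensional Integrability},
Springer (2022).

\bibitem{KO}
A.~Kuniba and M.~Okado,
Tetrahedron and 3D reflection equations from quantized algebra of functions,
J. Phys. A {\bf 45} (2012) 465206, arXiv:1208.1586.

\bibitem{KOY}
A.~Kuniba, M.~Okado and Y.~Yamada,
A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak g)$
and quantized algebra of functions,
SIGMA {\bf 9} (2013) 049.

\bibitem{KP1}
A.~Kuniba and V.~Pasquier,
Matrix product solutions to the reflection equation from three dimensional integrability,
J. Phys. A {\bf 51} (2018) 255204, arXiv:1802.09164.

\bibitem{KP2}
A.~Kuniba and V.~Pasquier,
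Quantum spin chains from Onsager algebras and reflection $K$-matrices,
Nucl. Phys. B {\bf 949} (2019) 114792, arXiv:1907.07881.

\bibitem{KS}
A.~Kuniba and S.~Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$,
Commun. Math. Phys. {\bf 324} (2013) 695--713, arXiv:1203.6436.

\bibitem{NS}
M.~Noumi and T.~Sugitani,
Quantum symmetric spaces and related $q$-orthogonal polynomials,
in \emph{Group Theoretical Methods in Physics}, World Scientific (1995) 28--40.

\bibitem{So}
Ya.~S.~Soibelman,
The algebra of functions on a compact quantum group, and its representations,
Leningrad Math. J. {\bf 2} (1991) 161--178.

\bibitem{WZ}
W.~Wang and W.~Zhang,
An intrinsic approach to relative braid group symmetries on $\imath$quantum groups,
Proc. London Math. Soc. {\bf 127} (2023) 1338--1423.

\end{thebibliography}

\end{document}
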